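# The Simultaneous Membership Problem for Circle and Circular-Arc Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Graphs that share a set of vertices $X$, together with the edges induced by $X$, are *simultaneous members* of an intersection class if they have representations that agree on $X$. For two chordal, interval or permutation graphs this can be tested in polynomial time. For two circle graphs and for two circular-arc graphs the complexity has been open.

We prove that both problems are NP-complete. For circle graphs this holds even when both graphs are bipartite and $X$ is independent. For circular-arc graphs it holds even when both graphs are chordal and $X$ is a clique. So the sandwich problem for these classes is already hard when the optional edges form a complete bipartite graph.

We also show that, for circle graphs, hardness requires a disconnected shared graph. If $X$ induces a connected graph, the problem can be solved in polynomial time for any number of graphs. The same algorithm recognizes partitioned probe circle graphs whose probes induce a connected graph.

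## 1 Introduction

We study when graphs with a common part can be represented by chords, or by arcs, of one circle so that the common part is represented only once.

Let $\mathcal C$ be a class of intersection graphs, and let $G_1$ and $G_2$ be graphs in $\mathcal C$ that share a vertex set $X$ and its induced edges. Following Jampani and Lubiw [18], we call them *simultaneous $\mathcal C$ graphs* if they have representations in which each vertex of $X$ receives the same object. The *simultaneous membership problem*, also known as simultaneous representation, asks whether this is so. We consider *circle graphs*, whose objects are chords of a circle, and *circular-arc graphs*, whose objects are arcs.

For example, attach leaves $a,b,c,d$, in this order, to every third vertex of a 12-cycle. Attach the same leaves to a second 12-cycle in the order $a,c,b,d$. Both graphs are circle graphs. They are not simultaneous circle graphs, because each cycle dictates the order of the four shared chords around the circle.

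Our main results are that simultaneous membership is NP-complete for two circle graphs (Theorem 1) and for two circular-arc graphs (Theorem 4), and that it is polynomial for any number of circle graphs whose shared graph is connected (Theorem 3).

For two graphs, polynomial algorithms are known for chordal, comparability and permutation graphs [18], interval graphs [19, 3], and proper and unit interval graphs [22]. The earlier hardness results for our two classes need an unbounded number of graphs. Chaplick, Fulek and Klavík [8] proved such a result for circle graphs, leaving open the case of a fixed number of graphs. Bok and Jedličková [5] proved one for circular-arc graphs, when different pairs of graphs may share different parts.

A close relative is *partial representation extension*, in which the objects for $X$ are given in advance. It is NP-complete for circular-arc graphs [11], and our reduction for that class builds on this proof. For circle graphs it is polynomial [8], so there the two problems behave differently.

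Simultaneous membership is also a special case of the *graph sandwich problem* [14], which asks whether some of a given set of optional edges can be added to a graph to put it in $\mathcal C$. Two graphs correspond to a complete bipartite graph of optional edges [18, Theorem 1]. Recognizing partitioned *probe graphs* corresponds to a clique of optional edges. Jampani and Lubiw proposed unifying the two cases by allowing an optional set $Y\times Z$, for arbitrary vertex sets $Y$ and $Z$. For circle graphs we show that this problem is NP-complete, and that it is polynomial when the vertices outside $Y\cup Z$ induce a connected graph.

Section 1.1 fixes notation. Section 2 proves hardness for circle graphs, Section 3 gives the algorithm for a connected shared graph, and Section 4 treats circular-arc graphs.

### 1.1 Notation and Preliminaries

Graphs $G_1,\dots,G_k$ *share* $X$ if every two of them have exactly the vertices $X$ in common and $X$ induces the same graph $H$ in all of them. They are simultaneous members of a class if they have representations that all agree on $X$.

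Arcs are closed, and chords have distinct endpoints. Reading the endpoints of a chord representation clockwise gives a cyclic word in which each vertex occurs twice. Two vertices are adjacent exactly when their occurrences alternate. We call this word a *diagram* of the graph, and the reversed word its *reflection*. We write $w^R$ for the reverse of a word $w$, and $D|Y$ for the diagram obtained from $D$ by deleting all letters outside $Y$.

A diagram $D$ of $H$ *extends* to $G_i$ if $D=E|X$ for some diagram $E$ of $G_i$. In that case the reflection of $D$ extends too. Since only the order of the endpoints matters, $G_1,\dots,G_k$ are simultaneous circle graphs if and only if one diagram of $H$ extends to all of them. For both of our classes the order of the endpoints is a certificate, so the problems are in NP.

## 2 Simultaneous Circle Graphs

We go through a problem on words. A *double word* over $X$ is a linear word in which each letter of $X$ occurs exactly twice. A *selection* is obtained from it by deleting one occurrence of each letter. A double word is *2-colourable* if its letters can be given two colours so that letters that alternate get different colours.

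Deciding whether two double words have a common selection is the *zero exemplar distance* problem. Blin, Fertin, Sikora and Vialette [4] showed that it is NP-complete, and Jiang [20] gave a simpler proof. We need a restricted form, so we give a reduction of the same general kind, with blocks for variables and clauses.

**Lemma 1.** *It is NP-hard to decide whether two double words $U$ and $W$ over $X$ have a common selection, even if both are 2-colourable and both begin with $zzz'z'$ for two letters $z,z'$. If 2-colourability is not required, a 3-SAT formula with $m$ clauses reduces to words of length $O(m)$.*

*Proof.* Let $\varphi$ have exactly three literals in each clause, with repetitions allowed, and no unused variable. Let $I$ be its incidence multigraph, with each edge subdivided any number of times. Divide the edges at a variable vertex into a list $P$ of positive occurrences and a list $N$ of negative ones. Treat a subdivision vertex as a variable vertex with one edge in each list.

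An assignment of each edge of $I$ to one of its ends is *good* if no variable vertex receives edges from both of its lists, and no clause vertex receives all three of its edges. We claim that a good assignment exists if and only if $\varphi$ is satisfiable.

Given a satisfying truth assignment, send all edges on the path of a true occurrence towards the variable, and all edges on the path of a false occurrence towards the clause. This assignment is good. Conversely, take a good assignment. A subdivision vertex receives at most one edge, so on each path the variable or the clause receives an edge. Each clause therefore has an occurrence for which the variable receives an edge. These occurrences can all be made true, because no variable receives edges from both lists.

We now build the words. Every edge of $I$ is a letter, and every clause has one further letter $y$. Each vertex of $I$ contributes a block to each word:

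| Vertex | Block in $U$ | Block in $W$ |
|---|---|---|
| variable vertex with lists $P,N$ | $PN$ | $NP$ |
| clause vertex with edges $r,s,t$ | $y\,r\,s\,y\,t$ | $r\,y\,s\,t\,y$ |

Both words start with $zzz'z'$ and list the blocks in the same order. Between consecutive blocks we write a new letter twice. These separating letters force a common selection to keep each edge in the same block of $U$ and of $W$. A common selection thus assigns each edge to one of its ends.

The two blocks of a variable vertex agree if and only if the kept letters all come from one list. Consider a clause. If $r,s,t$ are all kept, then $U$ gives $yrst$ or $rsyt$, while $W$ gives $ryst$ or $rsty$, so the blocks disagree. If $r$, $s$ or $t$ is dropped, both blocks can give $yst$, $ryt$ or $rsy$ respectively, and dropping more letters preserves agreement. So a common selection exists exactly when a good assignment does. Without subdivisions the words have length $O(m)$.

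To obtain 2-colourable words, we start from planar monotone 3-SAT, which is NP-hard [2]. Here the incidence graph comes with a plane drawing. The variables lie on the horizontal axis, clauses with only positive literals lie above it, clauses with only negative literals lie below it, and no edge crosses it. We pad short clauses with parallel edges. We may take the edges to be polygonal paths with a constant number of bends, in general position.

Join each clause vertex to the axis by a vertical segment, and reroute the axis along a thin detour around this segment that passes through the clause vertex. The resulting simple curve passes through all vertices, and the three edges at a clause leave it on the same side. Subdivide the edges at their polynomially many crossings with the curve. At every variable or subdivision vertex, we can now take $P$ to be the edges on the upper side and $N$ those on the lower side.

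Order the blocks along the curve. List $P$, $N$ and $r,s,t$ in their order around the vertex, starting from the preceding part of the curve. Colour each edge by its side. By planarity, two edges of the same colour alternate in neither word. A letter $y$ can alternate only with the edges of its own clause, so we give it the other colour. The remaining letters alternate with nothing. □

To turn a word into a graph, we use a long cycle as a rigid frame.

**Lemma 2.** *In any chord representation of a cycle $c_1,\dots,c_M$ with $M\ge5$, the endpoints cut the circle into $2M$ arcs that can be labelled, in one of the two circular directions,*
$$\{1\},\{1,2\},\{2\},\{2,3\},\dots,\{M\},\{M,1\}.$$
*The labels can be chosen so that a chord between arcs labelled $S$ and $S'$ crosses $c_i$ exactly when $i\in S\triangle S'$.*

*Proof.* The chords that are distinct from and non-adjacent to $c_i$ form a path, so they all lie on one side of $c_i$. Let $A_i$ be the open arc on the other side. If $c_i$ and $c_j$ are distinct and non-adjacent, neither of $A_i,A_j$ contains an endpoint of the other, so they are disjoint. Each of $A_{i-1}$ and $A_{i+1}$ overlaps an end of $A_i$. As these two arcs are disjoint, they overlap opposite ends and leave a middle part uncovered. Hence $A_1,\dots,A_M$ go once around the circle in order. Label each of the $2M$ arcs by the set of indices $i$ for which it lies in $A_i$. □

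Let $w=w_1\cdots w_{2\sigma}$ be a double word over $X$, where $\sigma=|X|$. Let $\varepsilon:X\to\{0,1\}$ be a 2-colouring of $w$ if one exists, and let $\varepsilon=0$ otherwise. Put $M=8\sigma$ and $f(i)=4i+\varepsilon(w_i)$, taken modulo $M$. The graph $G(w)$ consists of:

1. a cycle $c_1,\dots,c_M$;
2. for each letter $x$, occurring at positions $i$ and $j$, a vertex $u_x$ adjacent to $c_{f(i)}$ and $c_{f(j)}$;
3. an edge $u_xu_y$ whenever $x$ and $y$ alternate in $w$;
4. for each letter $x$, the vertex $x$ itself, adjacent only to $u_x$.

**Lemma 3.** *$G(w)$ is a circle graph, and it is bipartite if $w$ is 2-colourable. The diagrams on $X$ that extend to $G(w)$ are exactly the words $v_1v_1v_2v_2\cdots v_\sigma v_\sigma$, where $v_1\cdots v_\sigma$ is a selection of $w$, and their reflections.*

*Proof.* Represent the cycle by short chords, each crossing the next. Draw $u_x$ between the arcs labelled $\{f(i)\}$ and $\{f(j)\}$, and draw $x$ as a short chord around either endpoint of $u_x$. This represents $G(w)$, and every selection arises in this way. If $\varepsilon$ is a 2-colouring, colour $c_a$ by $a$, the vertex $u_x$ by $\varepsilon(x)+1$, and $x$ by $\varepsilon(x)$, all modulo 2. This colouring is proper.

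Conversely, take any representation of $G(w)$ and apply Lemma 2. Two labels have symmetric difference $\{a,b\}$ only if they are $\{a\}$ and $\{b\}$, or $a$ and $b$ are at cyclic distance two. The values of $f$ are at cyclic distance at least three, so $u_x$ joins the arcs $\{f(i)\}$ and $\{f(j)\}$. The chord $x$ crosses no chord of the cycle, so both of its endpoints lie in one arc. Since it crosses $u_x$, that arc is $\{f(i)\}$ or $\{f(j)\}$. Distinct positions of $w$ have distinct arcs, and these appear around the circle in the order of $w$. □

**Theorem 1.** *Simultaneous membership for two circle graphs is NP-complete, even if both graphs are bipartite and every shared vertex is a leaf of both, with $X$ independent. For two arbitrary circle graphs with $n$ vertices in total, there is no $2^{o(n)}$-time algorithm unless the Exponential Time Hypothesis fails.*

*Proof.* Take $U,W$ from Lemma 1, and let $G_1=G(U)$ and $G_2=G(W)$ be disjoint apart from $X$. By Lemma 3, they are simultaneous circle graphs if and only if a selection of $U$ and a selection of $W$ are equal as cyclic words, up to reflection. Every selection begins with $zz'$, so this happens only if they are equal as linear words. This proves NP-hardness.

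Without subdivisions, a formula with $m$ clauses gives graphs with $O(m)$ vertices. The last statement follows from the sparsification lemma [17]. □

## 3 Simultaneous Circle Graphs with a Connected Shared Graph

In Section 2 a shared chord could jump between two distant places. We now show that the problem becomes tractable when $H$ is connected.

The algorithm has three steps. It describes the diagrams of $H$ that extend to each $G_i$. It handles the ordering constraints in these descriptions with PC-trees. It then settles the remaining binary choices by linear equations over $\mathbb F_2$. This division of work is modelled on the algorithms for simultaneous planarity with a biconnected common graph [1, 15].

We use the following notation for a connected graph. A partition $\{A,B\}$ of its vertices into non-empty *sides* is a *split* if the edges between the sides form a complete bipartite graph. The ends of these edges are the *frontier* vertices. A split is *trivial* if one side is a single vertex.

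A diagram *respects* a partition $\{A,B\}$ if it has the form
$$\alpha_1\beta_1\alpha_2\beta_2,$$
where the $\alpha_j$ are non-empty words over $A$ and the $\beta_j$ are non-empty words over $B$. The partition is then a split, and its frontier vertices are those that occur in two of the four words.

A *split tree* is a tree whose leaves are the vertices and each of whose edges defines a split. The *branches* of an inner node $\mu$ are the leaf sets of the components obtained by deleting $\mu$. Choosing one frontier vertex from each branch gives an induced subgraph, the *quotient* at $\mu$. Up to the names of its vertices, it does not depend on the choice.

A diagram that respects all edges of a split tree induces a diagram of each quotient. Conversely, arbitrary diagrams of the quotients can be *glued* into a diagram of the whole graph. At a tree edge, the words $\alpha_1q\alpha_2q$ and $q'\beta_1q'\beta_2$, in which $q$ and $q'$ stand for the opposite sides, are glued to give $\alpha_1\beta_1\alpha_2\beta_2$ or $\alpha_1\beta_2\alpha_2\beta_1$. Every diagram that respects the tree is obtained in this way.

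**Theorem 2.** (Cunningham [10] for (a), (b); Courcelle [9], see also [7], for (c); Bouchet [6] and Gabor, Supowit and Hsu [12] for (d).) *For a connected circle graph $G$ with at least three vertices, one can compute in polynomial time a split tree $T(G)$ such that:*

*(a) each quotient is a clique, a star, or* prime*, meaning that it has at least five vertices and only trivial splits;*

*(b) the splits of $G$ are those defined by edges of $T(G)$, together with those obtained by dividing the branches of a clique or star node into two groups;*

*(c) every diagram of $G$ respects every edge of $T(G)$;*

*(d) each prime quotient has a unique diagram up to reflection, which can be found in polynomial time.*

The diagrams of a clique are the words $ww$, where $w$ is an ordering of its vertices. The diagrams of a star with centre $c$ are the words $cwcw^R$, where $w$ is an ordering of its leaves. We associate with them the cyclic orders $w$ and $cw$. Diagrams up to reflection then correspond to cyclic orders up to reversal. A division of the branches into two groups is respected exactly when the groups are intervals of the cyclic order.

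Now let circle graphs $G_1,\dots,G_k$ share $X$, and let $H$ be connected. If $|X|\le2$, then $H$ has only one diagram and the answer is yes. So assume $|X|\ge3$. We may also assume that each $G_i$ is connected, since a component that misses $X$ can be inserted into any gap of a diagram. Call a diagram of $H$ *valid* if it extends to every $G_i$.

We extract two kinds of constraints from each tree $T(G_i)$.

- For every edge whose split $\{A,B\}$ has vertices of $X$ on both sides, put $\{A\cap X,B\cap X\}$ in a family $\mathcal S$.
- For every prime node with at least three branches that meet $X$, form a *test* $(\mathcal P,Y,D_Y)$. Here $\mathcal P$ is the partition of $X$ by these branches. The set $Y$ contains, for each part, one vertex that has a neighbour in $X$ outside that part. The diagram $D_Y$ is the diagram of the prime quotient, restricted to these branches and written with the letters of $Y$.

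Since $H$ is connected, $Y$ exists and $H[Y]$ is connected. A diagram $D$ *passes* the test if $D|Y$ is $D_Y$ or its reflection.

**Lemma 4.** *A diagram $D$ of $H$ is valid if and only if it respects every member of $\mathcal S$ and passes every test.*

*Proof.* Suppose $D=E|X$ for a diagram $E$ of $G_i$. By Theorem 2(c), $E$ respects each edge of $T(G_i)$. If both sides of that edge meet $X$, some edge of $H$ joins them. All four words then stay non-empty when we restrict to $X$, so $D$ respects the corresponding member of $\mathcal S$. The vertices of a test set $Y$ are frontier vertices of their branches, so $D$ passes the test by Theorem 2(d).

For the converse, fix $i$ and let $T'$ be the smallest subtree of $T(G_i)$ containing the leaves $X$. It is a split tree of $H$, possibly with nodes of degree two. The diagram $D$ respects it, so $D$ is glued from diagrams at its nodes.

Each of these diagrams extends to the full quotient in $T(G_i)$. At a node of degree two in $T'$, this holds because a single edge has only one diagram. At any other prime node it holds by the test. At any other clique or star node, the branches that meet $X$ induce a clique or a star with the same centre, and we insert the missing branches anywhere in the cyclic order.

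Choose arbitrary diagrams at the nodes outside $T'$. Glue along the edges of $T'$ as in $D$, and arbitrarily elsewhere. The result is a diagram of $G_i$ whose restriction to $X$ is $D$. □

We next enlarge $\mathcal S$. For each test $(\mathcal P,Y,D_Y)$ and each partition of $Y$ that $D_Y$ respects, add to $\mathcal S$ the corresponding partition of $X$ into unions of parts of $\mathcal P$. A respected partition is specified by four cut points, so each test adds $O(|X|^4)$ members.

Lemma 4 remains true for the enlarged family. Indeed, a valid diagram $D$ respects the split between each part of $\mathcal P$ and the rest of $X$. So $D$ arises from $D|Y$ by replacing each occurrence of a letter with a non-empty word over its part, and it respects all the new members.

**Lemma 5.** *In polynomial time we can either establish that no diagram of $H$ respects all of $\mathcal S$, or compute a split tree $T^*$ of $H$ with the following properties.*

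1. *Each inner node is either* rigid*, with a prescribed diagram, or* free*, with a clique or star on at least four vertices as its quotient.*
2. *A diagram respects all of $\mathcal S$ if and only if it respects $T^*$ and has the prescribed diagram, or its reflection, at each rigid node.*
3. *For each member of $\mathcal S$ and each free node $\nu$, one side of the member lies within a single branch of $\nu$.*

*Proof.* Only splits can be respected, so we may assume that each member of $\mathcal S$ is one. Members defined by edges of $T(H)$ are respected by every diagram. By Theorem 2(b), each remaining member requires some group of branches to be an interval of the cyclic order at a clique or star node $\mu$.

In polynomial time we can either find that the requirements at $\mu$ are inconsistent or compute a *PC-tree* for them [16]. Its leaves are the branches of $\mu$, and some of its nodes, the *C-nodes*, carry a cyclic order. The permitted orders are exactly those in which each side of each edge is an interval and each C-node has its given order up to reversal. Moreover, each required group is cut off by an edge or is a union of consecutive branches of a C-node.

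Replace each $\mu$ by its PC-tree. The new edges are splits by Theorem 2(b), and the new quotients are cliques or stars whose cyclic orders are induced by the order at $\mu$. Declare the prime nodes, the C-nodes and the nodes of degree three to be rigid, and all others free. Properties 1 and 2 follow. Each member of $\mathcal S$ is defined by an edge of $T^*$ or divides the branches of a rigid node, which gives property 3. □

The purpose of enlarging $\mathcal S$ is that the tests can no longer distinguish between the choices at a free node.

**Lemma 6.** *If a valid diagram exists, then for every choice of diagrams at the free nodes there is a valid diagram that makes this choice.*

*Proof.* Let $D$ be valid and let $\nu$ be free. Each branch of $\nu$ occupies two subwords of $D$. Form $D'$ by changing the diagram at $\nu$ and gluing the same pairs of subwords back in. By Lemma 5(2), $D'$ respects $\mathcal S$. It suffices to show that $D'|Y=D|Y$ for every test $(\mathcal P,Y,D_Y)$, since we can then treat the free nodes one at a time.

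Suppose first that every part of $\mathcal P$ lies within a branch of $\nu$. Then each branch is a union of parts. Take two branches that are consecutive in the cyclic order of $D$ at $\nu$. The split between their union and the rest of $X$ is respected by $D$. Its restriction to $Y$ is therefore respected by $D_Y$, so the split was added to $\mathcal S$. Both of its sides contain at least two branches of $\nu$, contradicting Lemma 5(3).

So some part $P$ does not lie within a branch. Since $\{P,X-P\}\in\mathcal S$, Lemma 5(3) gives a branch $B\supseteq X-P$. Let $y$ be the vertex of $Y$ in $P$, and let $\beta_1,\beta_2$ be the two subwords of $B$. Then $Y\subseteq B\cup\{y\}$.

If $y\in B$, both $D|B$ and $D'|B$ equal $\beta_1\beta_2$. Otherwise $y$ lies outside $B$ and has a neighbour in $X-P\subseteq B$. The restrictions of $D$ and $D'$ to $B\cup\{y\}$ are then both $\beta_1y\beta_2y$. In either case $D'|Y=D|Y$. □

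It remains to choose reflections and gluings. For this we use the encoding introduced by Naji [21]. A diagram is *marked* if one occurrence of each vertex is called its head and the other its tail. For distinct $u,v$, let $b(u,v)=1$ if the head of $v$ lies on the clockwise arc from the tail of $u$ to the head of $u$, and let $b(u,v)=0$ otherwise. Write $b(D)$ for the resulting vector over $\mathbb F_2$.

Consider a respected split, with $D=\alpha_1\beta_1\alpha_2\beta_2$. The *swap* produces $\alpha_1\beta_2\alpha_2\beta_1$, and the *reversal* of the side $B$ produces $\alpha_1\beta_1^R\alpha_2\beta_2^R$. Marks move with their letters. For a trivial split, the swap exchanges the head and tail of one vertex.

**Lemma 7.** *A marked diagram $D$ of a given connected graph is determined by $b(D)$. A swap, a reversal or the reflection adds to $b(D)$ a vector that does not depend on $D$.*

*Proof.* The value $b(u,v)$ and the adjacency of $u$ and $v$ determine the side of $u$ on which each endpoint of $v$ lies. Insert the chords in an order whose initial segments induce connected graphs. In a connected diagram, no two gaps between consecutive endpoints lie on the same side of every chord. Otherwise a chord joining them would cross nothing and would separate the diagram. So the gap containing each endpoint of the next chord is determined. The two gaps are different, since the new chord crosses an old one. This proves the first statement.

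A swap preserves the cyclic words on $A$ and on $B$. It changes $b(u,v)$ exactly when $u$ and $v$ are on different sides and $u$ is a frontier vertex. A reversal of $B$ reflects the word on $B$ and keeps each endpoint within its subword. It changes $b(u,v)$ exactly when $u\in B$ and either $v\in B$ or $u$ is not a frontier vertex. The reflection changes every entry. □

Let $D_0$ be a marked diagram glued along $T^*$, with the prescribed diagrams at the rigid nodes and arbitrary diagrams at the free nodes. Let $\Lambda$ be the span of the vectors that Lemma 7 assigns to the reflection and to the swaps and reversals at all edges of $T^*$.

For each test, mark $D_Y$ arbitrarily. Let $\Lambda_Y$ be the span of the vectors for the reflection and for the trivial swaps in $H[Y]$. Consider the linear system
$$\bigl(b(D_0)+\lambda\bigr)\big|_{Y}=b(D_Y)+\lambda_Y\qquad\text{for every test},\tag{$*$}$$
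with unknowns $\lambda\in\Lambda$ and $\lambda_Y\in\Lambda_Y$. The left side is restricted to pairs of vertices in $Y$.

**Theorem 3.** *For any number of circle graphs sharing a connected graph, simultaneous membership can be decided in time polynomial in the input size.*

*Proof.* We show that, once $T^*$ has been computed, a valid diagram exists if and only if $(*)$ has a solution.

Let $\mathcal K$ be the set of marked diagrams that respect $T^*$ and agree with $D_0$, up to reflection, at every node. All of them respect $\mathcal S$. By Lemmas 5 and 6, if a valid diagram exists, then one exists in $\mathcal K$.

A swap at an edge of $T^*$ changes only the gluing there, or only a mark if the edge ends at a leaf. A reversal reflects the diagrams at all nodes on one side of the edge. So these operations and the reflection map $\mathcal K$ to itself.

They also transform $D_0$ into any member of $\mathcal K$. Working outwards from a root, use the reflection and the reversals to obtain the right diagram at every node. Then use swaps to correct the gluings and the marks. By Lemma 7,
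$$\{b(D):D\in\mathcal K\}=b(D_0)+\Lambda .$$

Likewise, $b(D_Y)+\Lambda_Y$ consists of the vectors of all markings of $D_Y$ and of its reflection. Since $H[Y]$ is connected, Lemma 7 shows that $D$ passes the test exactly when $b(D)|_Y\in b(D_Y)+\Lambda_Y$. The claim now follows from Lemma 4.

The number of tests, the size of $\mathcal S$ and the size of $(*)$ are all polynomial. □

In summary, the algorithm is as follows.

**Algorithm 1**
1. Replace each $G_i$ by its component containing $X$. Compute $T(H)$ and every $T(G_i)$.
2. Collect the family $\mathcal S$ and the tests, and enlarge $\mathcal S$.
3. Compute $T^*$. **If** this fails, return NO.
4. Choose $D_0$ and apply Gaussian elimination to $(*)$.
5. **If** there is a solution return YES, **else** return NO.

A solution of $(*)$ lists the operations that turn $D_0$ into a valid diagram. The proof of Lemma 4 then constructs the representations.

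**Corollary 1.** *The sandwich problem for circle graphs is polynomial when the optional edges form a complete multipartite graph and the vertices outside it induce a connected graph. Under this connectivity condition, that includes partitioned probe circle graphs and every optional set of the form $Y\times Z$.*

*Proof.* Let $V_1,\dots,V_k$ be the parts, let $X$ be the remaining vertices, and let $G_i$ be the graph induced by $X\cup V_i$. As in [18, Theorem 1], a representation of a completed graph restricts to simultaneous representations of the $G_i$. Conversely, superimposing simultaneous representations creates only optional edges. So we check that each $G_i$ is a circle graph and apply Theorem 3.

For probe graphs, each part is a single non-probe. For $Y\times Z$, the parts are $Y-Z$, $Z-Y$ and the single vertices of $Y\cap Z$. □

## 4 Simultaneous Circular-Arc Graphs

For circular-arc graphs a connected shared graph does not help. Fiala, Rutter, Stumpf and Zeman [11] showed that predrawn arcs, each covering most of the circle, can encode a packing problem. We use their idea. The additional step is to show that a second graph can force the required arrangement when nothing is predrawn.

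**Theorem 4.** *Simultaneous membership for two circular-arc graphs is NP-complete, even if both graphs are chordal and $X$ is a clique.*

*Proof.* We reduce from 3-Partition, which is strongly NP-complete [13]. The input consists of integers $a_1,\dots,a_{3m}$ with sum $mB$, each strictly between $B/4$ and $B/2$. The question is whether they can be divided into $m$ groups of sum $B$. We assume $m\ge2$ and put $L=m(B+1)$, so that $L\ge8$. Indices are taken modulo $L$.

The shared vertices form a clique $X=\{x_0,\dots,x_{L-1}\}$. The other vertices are as follows.

- $G_1$ has pairwise non-adjacent *pins* $p_0,\dots,p_{L-1}$. The pin $p_j$ is adjacent to all of $X$ except $x_j$ and $x_{j+1}$.
- $G_2$ has a *separator* $s_j$ for each of the $m$ indices $j$ divisible by $B+1$. Its neighbours are all of $X$ except $x_j$ and $x_{j+1}$.
- $G_2$ also has, for each $h$, a star with $a_h$ leaves. Every vertex of every star is adjacent to all of $X$.

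There are no other edges. In a representation, let the *gap* $g_j$ be the open arc not covered by $x_j$. An arc is non-adjacent to $x_j$ exactly when it lies inside $g_j$.

Both graphs are chordal. In $G_1$ the pins are simplicial. In $G_2$ we can eliminate the separators, then the leaves, then the centres of the stars.

Both are also circular-arc graphs. For $G_1$, take a circle of length $L$ and set
$$g_j=(j-1.2,\;j+0.2),\qquad p_j=[j-0.1,\;j+0.1].$$
For $G_2$, give $x_j$ and $x_{j+1}$ the same tiny gap around each separator $s_j$. Give the other vertices of $X$ tiny disjoint gaps, and draw the stars away from all gaps.

Suppose the partition exists. Use the representation of $G_1$ above, and give $s_j$ the same arc as $p_j$. There are $B$ integers between consecutive separators. Assign one group to each such stretch, giving each of its stars a run of $a_h$ consecutive integers. Draw a leaf as $[j-0.3,\,j+0.3]$ for each integer $j$ in the run, and draw the centre across the whole run. None of these arcs lies inside a gap. This represents $G_2$ with the same arcs for $X$.

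Conversely, take simultaneous representations. The pins are disjoint arcs, and $g_j$ contains $p_{j-1}$ and $p_j$ but no other pin. So $p_{j-1}$ and $p_j$ are consecutive among the pins, and we may assume that $p_0,\dots,p_{L-1}$ appear in clockwise order.

Unroll the circle periodically onto the real line, and write $g_j=(\lambda_j,\rho_j)$ for $j\in\mathbb Z$. The gap $g_j$ contains $p_{j-1}$ while $g_{j+1}$ does not, so $\lambda_j<\lambda_{j+1}$. Similarly $\rho_j<\rho_{j+1}$. Define the *slot*
$$I_j=(\lambda_{j+1},\rho_j).$$
It contains $p_j$, so it is non-empty. The union $g_j\cup g_{j+1}$ reaches no further than $p_{j-2}$ and $p_{j+2}$, so it does not wrap around the circle. Hence $I_j=g_j\cap g_{j+1}$ on the circle as well, and each separator $s_j$ lies inside $I_j$.

We claim that every leaf contains a slot. Let $[\alpha,\omega]$ be its arc, and take the largest $j$ with $\lambda_j<\alpha$. The leaf is adjacent to $x_j$, so it does not lie inside $g_j$, and thus $\omega\ge\rho_j$. Also $\lambda_{j+1}\ge\alpha$. So the leaf contains $I_j$.

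Assign such an index $j$ to each leaf. The leaves are disjoint, so their indices are distinct. They avoid the separators, so no index is divisible by $B+1$.

The arcs of one star cover a single arc that avoids all separators. Since both ends of the slots increase with the index, an interval containing two slots contains every slot between them. The indices of one star therefore lie between two consecutive multiples of $B+1$. Each of these $m$ stretches has $B$ indices, and there are $mB$ leaves in all. So the stars in each stretch have exactly $B$ leaves, which gives the required partition. □

Adding copies of $H$ as further graphs shows that Theorems 1 and 4 give NP-completeness for every fixed number $k\ge2$ of graphs. By [18, Theorem 1], they also show that the sandwich problems for circle graphs and circular-arc graphs are NP-complete when the optional edges form a complete bipartite graph.

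## 5 Discussion

Circle graphs and circular-arc graphs can be recognized in polynomial time, yet their simultaneous membership problems are NP-complete for two graphs. The causes differ. For circle graphs, a component of the shared graph may have two distant positions in each input graph, and the problem becomes tractable for any number of graphs once the shared graph is connected. For circular-arc graphs, a shared clique can already encode a packing problem.

Our results leave a gap for circle graphs. The algorithm needs a connected shared graph, while the reduction uses an unbounded number of components. We do not know whether the problem is polynomial for a fixed number of components. We have also not tried to optimize the running time of Algorithm 1.

We do not settle the recognition of probe circle graphs when the probes induce a disconnected graph, nor that of probe circular-arc graphs. Both of our reductions rely on prescribed adjacencies among the private vertices of each graph, which a probe instance does not provide. A polynomial algorithm for either probe problem would show that probe recognition and simultaneous membership can have different complexity for the same class.
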